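\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Diameter estimates from the Aubin-Yau equation]{Diameter estimates in K\"ahler geometry\\ from the Aubin-Yau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the estimates of Guo, Phong, Song and Sturm for the Green's function, the diameter and the volume of balls of K\"ahler metrics with bounded entropy. It uses no $L^\infty$ estimate for the Monge-Amp\`ere equation, no iteration and no compactness argument. The only nonlinear inputs are the Aubin-Yau existence theorem and the positivity of the $\alpha$-invariant. No lower bound for the volume form is assumed.
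\end{abstract}

\maketitle

\section{Introduction}

Before taking the limit of a family of metrics, one needs to know that distances stay bounded and that balls keep a definite share of the volume. In Riemannian geometry, this information usually comes from a lower bound for the Ricci curvature. Guo, Phong, Song and Sturm \cite{GPSS1} discovered that for K\"ahler metrics it can come from bounds for the volume form instead, and they applied this to the K\"ahler-Ricci flow and to Calabi-Yau fibrations. Their theorem was deduced from the uniform $L^\infty$ estimate for the complex Monge-Amp\`ere equation in degenerating K\"ahler classes.

\smallskip

The purpose of this paper is to prove the theorem directly, without that estimate. We work throughout with smooth functions, and the nonlinear part of the argument is one application of the maximum principle to one auxiliary equation.

\medskip

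Let $(X,\omega_X)$ be a compact connected K\"ahler manifold of dimension $n$. For a K\"ahler metric $\omega$ on $X$, we write
$$
V_\omega={\rm Vol}_\omega(X)=\int_X\omega^n,\qquad d\mu=\frac{\omega^n}{V_\omega}=e^F\omega_X^n .
$$
Given $A,K>0$ and $p>n$, let $\mathcal V=\mathcal V(X,\omega_X,n,A,p,K)$ be the set of K\"ahler metrics with
\begin{equation}\label{class}
\int_X\omega\wedge\omega_X^{n-1}\le A,\qquad \int_X|F|^p\,d\mu\le K .
\end{equation}
The second integral is the $p$-Nash entropy of $\omega$. Let $\Delta=2\,{\rm tr}_\omega\ddbar$ be the Laplace-Beltrami operator of $\omega$. Its Green's function with respect to the measure $\omega^n$ is determined by
$$
\Delta G(x,\cdot)=-\delta_x+V_\omega^{-1},\qquad \int_XG(x,\cdot)\,\omega^n=0 .
$$
The other usual conventions change $G$ by a dimensional factor.

\begin{theorem}\label{main}
Let $A,K>0$, $p>n$ and $\alpha>\frac{2np}{p-n}$. There are constants $C,c>0$, depending only on $X,\omega_X,n,A,p,K,\alpha$, such that the following estimates hold for all $\omega\in\mathcal V$ and $x\in X$.

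\smallskip
{\rm (a)} The Green's function:
$$
\int_X|G(x,\cdot)|\,\omega^n+\int_X|\nabla G(x,\cdot)|\,\omega^n+\Big(-\inf_{y\in X}G(x,y)\Big){\rm Vol}_\omega(X)\le C .
$$

{\rm (b)} The diameter:
$$
{\rm diam}(X,\omega)\le C .
$$

{\rm (c)} The volume of balls: for $0<R\le1$,
$$
\frac{{\rm Vol}_\omega(B_\omega(x,R))}{{\rm Vol}_\omega(X)}\ge cR^\alpha .
$$
\end{theorem}

With $\alpha=3np/(p-n)$, say, this contains Theorem 1.1 of \cite{GPSS1}, where it is assumed in addition that $e^F\ge\gamma$ for a fixed continuous $\gamma\ge0$ with a small zero set. The statement is not new. The assumption on $\gamma$ was removed by Guo, Phong, Song and Sturm \cite{GPSS2}, by Guedj and T\^o \cite{GT} for densities bounded in $L^{1+\epsilon}$, and by Vu \cite{V} for (b) and (c). Zhang and Zhang \cite{ZZ} reached the endpoint $\alpha=2np/(p-n)$.

The shortest route known to us is provided by the recent note of Guo, Song and Sturm \cite{GSS1}. They prove that $\osc_Xv\le C\|\Delta v\|_{L^q(\mu)}$ for $q>np/(p-n)$, by comparing $v$ with the solution of a Monge-Amp\`ere equation. That solution must then be bounded, and for this they invoke \cite[Corollary 4.1]{GPSS1}. Thus their proof, like the others just mentioned, rests on the $L^\infty$ estimate of Ko\l odziej \cite{K}, as extended to degenerating classes in \cite{EGZ,DP,BEGZ}. Estimates of this type need a proof of their own, by capacities, by De Giorgi iteration \cite{GPT}, by envelopes \cite{GL}, or by the heat flow \cite{GSS2}.

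\medskip

Our observation is that an $L^p$ bound for the auxiliary solution suffices, and such a bound follows at once from the $\alpha$-invariant. It leads to the inequality
\begin{equation}\label{intro}
\|(w-m)_+\|_{L^p(\mu)}\le C\,\|(\Delta w)_-\|_{L^n(\mu)}
\end{equation}
for every smooth function $w$ with median $m$. Since $p>n$, this is a gain of integrability. Applying it to $w=(S-v)^{-k}$, for one well chosen value of $S$, bounds $\sup_Xv$. The rest of the proof is linear. The $L^\infty$ estimate \cite[Corollary 4.1]{GPSS1} and the optimal exponents of \cite{ZZ} become short consequences, which we record in Section \ref{secopt}.

Several of the ideas involved are due to others. Comparison with auxiliary Monge-Amp\`ere equations goes back to Chen and Cheng \cite{CC} and to Guo, Phong and Tong \cite{GPT}. Our auxiliary equation is of the kind used by Berman \cite{B} to approximate plurisubharmonic envelopes. Guedj and T\^o \cite[Proposition 2.2]{GT} already compared a solution of the Laplace equation with a solution of such an equation, in combination with the $L^\infty$ estimate. The closest precedent for Section \ref{seclap} is the method of Guedj and Lu \cite{GL}, who bound Monge-Amp\`ere potentials by composing with a weight, taking an envelope, and using integrability with an exponent larger than $n$. We carry out a smooth version of this scheme for the Laplacian. Normalization by a median appears in \cite{GPSS2,GSS1}. Sections \ref{secgreen} and \ref{secdiam} adapt the linear arguments of \cite{GPS,GPSS1}, with all proofs included. What we believe to be new is the direct proof of (\ref{intro}) and its use in place of the $L^\infty$ estimate.

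\section{Integrability of K\"ahler potentials}\label{secint}

\noindent{\em Notational convention}: we fix $\omega\in\mathcal V$. A constant is called uniform if it depends only on $X,\omega_X,n,A,p,K$ and on the exponents $q,\alpha$ when these are present. The letters $C,C_0,C_1,\dots$ denote positive uniform constants. We write $\|\cdot\|_s$ for the norm of $L^s(X,\mu)$, $s^*$ for the exponent conjugate to $s$, $\bar f=\int_Xf\,d\mu$, and $t_\pm=\max(\pm t,0)$. Finally, we define $\nu=np/(p-n)>n$, so that
$$
\frac1\nu=\frac1n-\frac1p .
$$

Apart from Hodge theory and the linear theory of the Laplacian on a fixed compact manifold, the proof of Theorem \ref{main} uses only the following two classical results.

\begin{theorem}[Aubin \cite{Au}, Yau \cite{Y}]\label{AY}
For any K\"ahler metric $\omega$ on $X$ and any $H\in C^\infty(X,\mathbb R)$, there is $u\in C^\infty(X,\mathbb R)$ with
$$
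(\omega+\ddbar u)^n=e^{u+H}\omega^n,\qquad \omega+\ddbar u>0 .
$$
\end{theorem}

This is the case of the Monge-Amp\`ere equation in which the $C^0$ bound is immediate from the maximum principle. We use only the existence of $u$.

\begin{theorem}[Tian {\cite[Proposition 2.1]{T}}]\label{tian}
There are $\tau,C>0$, depending only on $(X,\omega_X)$, such that $\int_Xe^{-\tau\psi}\omega_X^n\le C$ for all $\psi\in C^\infty(X,\mathbb R)$ with $\omega_X+\ddbar\psi\ge0$ and $\sup_X\psi=0$.
\end{theorem}

The hypotheses (\ref{class}) enter only through the next lemma, which is a standard consequence of Theorem \ref{tian}.

\begin{lemma}\label{Lp}
For every $u\in C^\infty(X)$ with $\omega+\ddbar u\ge0$, there is a number $c_u$ such that
$$
\|u-c_u\|_p\le C_0 .
$$
\end{lemma}

\begin{proof}
Fix closed real $(1,1)$-forms $\theta_j$ whose classes are a basis of $H^{1,1}(X,\mathbb R)$. By Poincar\'e duality, we can also fix closed real $(2n-2)$-forms $\eta_j$ with $\int_X\theta_i\wedge\eta_j=\delta_{ij}$. Then $\omega$ is cohomologous to $\theta=\sum a_j\theta_j$, where $a_j=\int_X\omega\wedge\eta_j$. As $\omega$ is positive, $|a_j|\le C\int_X\omega\wedge\omega_X^{n-1}\le CA$. Hence $\theta\le\Lambda\omega_X$ for a uniform $\Lambda>0$.

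Write $\omega=\theta+\ddbar\varphi$, and let $\psi$ be either of the functions
$$
\varphi+u-\sup_X(\varphi+u),\qquad \varphi-\sup_X\varphi .
$$
Theorem \ref{tian} applies to $\psi/\Lambda$ and gives $\int_Xe^{2b|\psi|}\omega_X^n\le C$ with $b=\tau/(2\Lambda)$. At each point, either $b|\psi|\le F$ or $F<b|\psi|$, so
$$
|\psi|^pe^F\le b^{-p}|F|^pe^F+|\psi|^pe^{b|\psi|}\le b^{-p}|F|^pe^F+Ce^{2b|\psi|}.
$$
Integrating against $\omega_X^n$, we get $\|\psi\|_p\le C$. The difference of the two functions is $u-c_u$, with $c_u=\sup_X(\varphi+u)-\sup_X\varphi$.
\end{proof}

\section{$L^\infty$-estimates for the Laplace equation}\label{seclap}

We begin with the inequality (\ref{intro}). The idea is to place a K\"ahler potential $u$ below $-w$. When $(\Delta w)_-$ is small in $L^n$, the two functions nearly agree on most of $X$, and this controls the constant $c_u$ of Lemma \ref{Lp}.

\begin{lemma}\label{key}
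If $w\in C^\infty(X)$ and $m\in\mathbb R$ satisfy $\mu\{w\le m\}\ge\frac12$, then
$$
\|(w-m)_+\|_p\le C_1\|(\Delta w)_-\|_n .
$$
\end{lemma}

\begin{proof}
We may assume that $m=0$. If $\Delta w\ge0$, then $w$ is a nonpositive constant and there is nothing to prove. Otherwise, we rescale $w$ so that $\|(\Delta w)_-\|_n=\varepsilon/2$, where $\varepsilon>0$ is defined by $(1+\varepsilon)^n=9/8$. We must then bound $\|w_+\|_p$.

Choose a smooth $f$ with $(\Delta w)_-\le f\le(\Delta w)_-+\varepsilon/2$, and put $h=(1+f)^n$. Then $h\ge1$, and $\int_Xh\,d\mu\le9/8$ by Minkowski's inequality. By Theorem \ref{AY}, we can solve
\begin{equation}\label{aux}
(\omega+\ddbar u)^n=e^{u+w}h\,\omega^n,\qquad \omega+\ddbar u>0 .
\end{equation}
At a maximum point of $u+w$, we have $0<\omega+\ddbar u\le\omega-\ddbar w$. The arithmetic-geometric mean inequality gives, at this point,
$$
e^{u+w}h\le\Big(1-\frac{\Delta w}{2n}\Big)^n\le h .
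$$
Therefore
\begin{equation}\label{below}
u+w\le0\quad\text{on }X .
\end{equation}
Integrating (\ref{aux}) shows that $\int_Xe^{u+w}h\,d\mu=1$, and so
\begin{equation}\label{touch}
\int_X(1-e^{u+w})\,d\mu\le\int_X(1-e^{u+w})\,h\,d\mu\le\frac18 .
\end{equation}

By Lemma \ref{Lp} and Chebyshev's inequality, $\mu\{u>c_u+4C_0\}\le1/4$. Hence the set $\{w\le0\}\cap\{u\le c_u+4C_0\}$ has measure at least $1/4$. By (\ref{below}) and (\ref{touch}), it contains a point where $1-e^{u+w}\le1/2$. At that point,
$$
-1\le u+w\le c_u+4C_0 .
$$
Thus $-c_u\le4C_0+1$, and (\ref{below}) yields
$$
w\le-u\le|u-c_u|+4C_0+1\quad\text{on }X .
$$
It follows that $\|w_+\|_p\le5C_0+1$.
\end{proof}

We now upgrade Lemma \ref{key} to a pointwise bound. The estimate (\ref{osc}) below is Proposition 2.1 of \cite{GSS1}.

\begin{proposition}\label{sup}
Let $\nu<q<\infty$. If $v\in C^\infty(X)$ and $m\in\mathbb R$ satisfy $\mu\{v\le m\}\ge\frac12$, then
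\begin{equation}\label{onesided}
\sup_Xv\le m+C_2\|(\Delta v)_-\|_q .
\end{equation}
In particular, for every $v\in C^\infty(X)$,
\begin{equation}\label{osc}
\osc_Xv\le2C_2\|\Delta v\|_q .
\end{equation}
\end{proposition}

\begin{proof}
As before, we may assume that $m=0$ and $\|(\Delta v)_-\|_q=1$, and also that $M=\sup_Xv>0$. Define $k>0$ by $\frac1{kp}=\frac1\nu-\frac1q$. Then
\begin{equation}\label{exps}
\frac1n=\frac1q+\frac{k+1}{kp},\qquad kp>n .
\end{equation}
For $S>M$, set
$$
w=(S-v)^{-k},\qquad N(S)=\|w\|_p .
$$
Since $w$ is a convex increasing function of $v$, we have $\Delta w\ge-kw^{1+1/k}(\Delta v)_-$. By H\"older's inequality and (\ref{exps}), $\|(\Delta w)_-\|_n\le kN(S)^{1+1/k}$. Moreover $w\le S^{-k}$ on $\{v\le0\}$, so Lemma \ref{key} gives
\begin{equation}\label{boot}
N(S)\le S^{-k}+C_1k\,N(S)^{1+1/k}.
\end{equation}

The function $N$ is continuous on $(M,\infty)$ and tends to $0$ as $S\to\infty$. It tends to $\infty$ as $S$ decreases to $M$. Indeed, $M-v$ vanishes to second order at a maximum point of $v$, and $2kp$ exceeds the real dimension $2n$, so $\int_X(M-v)^{-kp}d\mu=\infty$. We can therefore choose $S>M$ with
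$$
C_1k\,N(S)^{1/k}=\frac12 .
$$
For this $S$, the inequality (\ref{boot}) reads $N(S)\le2S^{-k}$. Hence
$$
M<S\le2^{1/k}N(S)^{-1/k}=2^{1+1/k}C_1k ,
$$
which proves (\ref{onesided}). To obtain (\ref{osc}), take $m$ to be a median of $v$, so that both $\{v\le m\}$ and $\{v\ge m\}$ have measure at least $1/2$, and apply (\ref{onesided}) to $v$ and $-v$.
\end{proof}

\section{Estimates for the Green's function}\label{secgreen}

In this section and the next, we fix $\alpha>2\nu$ and set $q=\frac12(\nu+\frac\alpha2)$, so that $\nu<q<\alpha/2$. To avoid singular integrals, we first replace the Dirac mass by a smooth density.

\begin{lemma}\label{smooth}
Let $\rho\ge0$ be a smooth function with $\bar\rho=1$, and let $g$ be the solution of $\Delta g=1-\rho$, $\bar g=0$. Then
$$
\|g\|_{q^*}\le C,\qquad g\ge-C,\qquad \|\nabla g\|_{\alpha^*}\le C ,
$$
with $C$ independent of $\rho$.
\end{lemma}

\begin{proof}
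Given $f\in C^\infty(X)$, solve $\Delta v=\bar f-f$. Both $\rho\,d\mu$ and $d\mu$ are probability measures, so by (\ref{osc}),
$$
\int_Xfg\,d\mu=-\int_Xg\,\Delta v\,d\mu=\int_Xv(\rho-1)\,d\mu\le\osc_Xv\le4C_2\|f\|_q .
$$
By duality, $\|g\|_{q^*}\le4C_2$.

In particular, $\mu\{-g\le8C_2\}\ge1/2$ by Chebyshev's inequality. Since $\Delta(-g)\ge-1$, the estimate (\ref{onesided}) gives $-g\le9C_2$.

For the gradient, put $\mathcal G=g+9C_2+1\ge1$ and define $\beta$ by $(1+\beta)(\alpha/2)^*=q^*$. We have $\beta>0$ because $q<\alpha/2$. Integrating by parts and using $\Delta\mathcal G\le1$, we find
$$
\beta\int_X\frac{|\nabla g|^2}{\mathcal G^{1+\beta}}\,d\mu=\int_X\mathcal G^{-\beta}\Delta\mathcal G\,d\mu\le1 .
$$
Since $\frac1{\alpha^*}=\frac12+\frac1{2(\alpha/2)^*}$, H\"older's inequality yields
$$
\|\nabla g\|_{\alpha^*}\le\big\|\mathcal G^{-\frac{1+\beta}2}\nabla g\big\|_2\,\big\|\mathcal G^{\frac{1+\beta}2}\big\|_{2(\alpha/2)^*}
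\le\beta^{-1/2}\,\|\mathcal G\|_{q^*}^{\frac{1+\beta}2}\le C .
$$
The lemma is proved.
\end{proof}

\begin{proposition}\label{green}
For every $x\in X$,
$$
V_\omega G(x,\cdot)\ge-C,\qquad \|V_\omega G(x,\cdot)\|_{q^*}+\|V_\omega\nabla G(x,\cdot)\|_{\alpha^*}\le C .
$$
\end{proposition}

\begin{proof}
Take smooth functions $\rho_j\ge0$ with $\bar\rho_j=1$ whose supports shrink to $x$. By Green's formula, the corresponding solutions in Lemma \ref{smooth} are
$$
g_j(y)=V_\omega\int_XG(y,z)\rho_j(z)\,d\mu(z).
$$
As $G$ is symmetric and smooth off the diagonal, $g_j\to V_\omega G(x,\cdot)$ in $C^1_{\rm loc}(X\setminus\{x\})$. The estimates follow from Lemma \ref{smooth} and Fatou's lemma.
\end{proof}

\section{Diameter and volume estimates}\label{secdiam}

Both geometric estimates come from a single inequality for open geodesic balls.

\begin{proposition}\label{ball}
If $x\in X$, $R>0$ and $B_\omega(x,R)\ne X$, then
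$$
R\le C_3\,\mu(B_\omega(x,R))^{1/\alpha}.
$$
\end{proposition}

\begin{proof}
Let $\xi$ be a Lipschitz function. For $\rho$ and $g$ as in Lemma \ref{smooth},
$$
\Big|\int_X\xi\rho\,d\mu-\bar\xi\,\Big|=\Big|\int_X\langle\nabla\xi,\nabla g\rangle\,d\mu\Big|\le C\|\nabla\xi\|_\alpha .
$$
Letting $\rho$ concentrate at an arbitrary point, we get $\osc_X\xi\le2C\|\nabla\xi\|_\alpha$. Now take $\xi=(R-d_\omega(x,\cdot))_+$. Its oscillation is $R$, since the ball is not all of $X$. Almost everywhere, $|\nabla\xi|$ is at most $1$ on the ball and vanishes outside it. The proposition follows.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} We have $\omega^n=V_\omega\,d\mu$, and $\|\cdot\|_1\le\|\cdot\|_s$ for $s\ge1$. Hence (a) follows from Proposition \ref{green}. For $x\ne y$, Proposition \ref{ball} with $R=d_\omega(x,y)$ gives $d_\omega(x,y)\le C_3$, which is (b). Finally, (c) holds with $c=\min(1,C_3^{-\alpha})$, by Proposition \ref{ball} if $B_\omega(x,R)\ne X$, and trivially otherwise. \qed

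\section{Optimal exponents and bounds for potentials}\label{secopt}

This section is not needed for Theorem \ref{main}. It shows that two other known results follow quickly from Section \ref{seclap}. The first is the main theorem of \cite{ZZ}, where it is derived from a weak type estimate for the Green's function and the exponents are shown to be optimal. Here it is obtained from Lemma \ref{key} by interpolation.

\begin{proposition}\label{sharp}
Let $r=\frac{2\nu}{\nu-1}$. For every Lipschitz function $\xi$ on $X$,
\begin{equation}\label{sob}
\|\xi-\bar\xi\|_r\le C\|\nabla\xi\|_2 .
\end{equation}
Moreover, part {\rm (c)} of Theorem \ref{main} holds with $\alpha=2\nu$.
\end{proposition}

\begin{proof}
Let $T$ be the Green operator, so that $\Delta Tf=\bar f-f$ and $Tf$ has average zero. If $f$ is smooth and $m$ is a median of $Tf$, then Lemma \ref{key} applied to $\pm Tf$ gives $\|Tf-m\|_p\le4C_1\|f\|_n$. Averaging gives the same bound for $|m|$. Thus $T:L^n\to L^p$ has uniformly bounded norm. As $T$ is symmetric, so does $T:L^{p^*}\to L^{n^*}$. We have $\frac1r=\frac12(\frac1p+\frac1{n^*})$, so the Riesz-Thorin theorem gives $\|Tf\|_r\le C\|f\|_{r^*}$. Consequently,
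$$
\|\nabla Tf\|_2^2=\int_Xf\,Tf\,d\mu\le C\|f\|_{r^*}^2 ,
$$
and
$$
\int_X(\xi-\bar\xi)f\,d\mu=\int_X\langle\nabla\xi,\nabla Tf\rangle\,d\mu\le C\|\nabla\xi\|_2\|f\|_{r^*}.
$$
This proves (\ref{sob}) by duality.

The passage to volumes is standard (cf. \cite{H}). Let $\phi(R)=\mu(B_\omega(x,R))$ for $0<R\le1$. The function $\xi=(R-d_\omega(x,\cdot))_+$ is at least $R/2$ on $B_\omega(x,R/2)$, and both $\bar\xi$ and $\|\nabla\xi\|_2$ are at most $\phi(R)^{1/2}$. So (\ref{sob}) gives
$$
R^2\phi(R/2)^{1-1/\nu}\le C\phi(R).
$$
The number $\kappa=\inf_{0<R\le1}R^{-2\nu}\phi(R)$ is positive, because $\omega$ is smooth and $\nu>n$. The last inequality implies $\kappa^{1-1/\nu}\le C\kappa$, and hence $\kappa\ge C^{-\nu}$.
\end{proof}

The second result is \cite[Corollary 4.1]{GPSS1}, the $L^\infty$ estimate from which the earlier proofs start.

\begin{proposition}
If $\omega$ and $\omega'=\omega+\ddbar u$ both belong to $\mathcal V$, then $\osc_Xu\le C$.
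\end{proposition}

\begin{proof}
We have $\Delta u>-2n$, and $\mu\{u\le c_u+2C_0\}\ge1/2$ by Lemma \ref{Lp}. So (\ref{onesided}), with $q=2\nu$, gives $u\le c_u+C$. Exchanging $\omega$ and $\omega'$ replaces $u$ by $-u$ and, by the formula for $c_u$ in the proof of Lemma \ref{Lp}, replaces $c_u$ by $-c_u$. Hence $|u-c_u|\le C$.
\end{proof}

\end{document}
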